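\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\Ga}{{\mathbb G_a}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[The threshold for finite generation of $\Ga$-invariants]
{The threshold for finite generation of triangular and homogeneous
additive group invariants in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
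Dufresne and Maurischat showed that the counterexamples to Hilbert's
fourteenth problem of Roberts, Freudenburg, and Daigle and Freudenburg have
finitely generated invariants in positive characteristic. These actions of the
additive group are triangular and homogeneous. Over any field of positive
characteristic, we prove that every triangular action and every homogeneous
action on affine $n$-space has finitely generated invariants if $n\leq 4$, and
that both statements fail for every $n\geq 5$. The counterexample is explicit
and defined over the prime field. We also give a criterion for finite
generation, valid in all dimensions, which contains the theorem of Dufresne
and Maurischat.
\end{abstract}

\maketitle

\section{Introduction}

Let the additive group $\Ga$ act algebraically on a polynomial ring
$B=\kk[x_1,\dots,x_n]$ over a field $\kk$. Hilbert's Fourteenth Problem asks,
in this setting, whether $B^\Ga$ is a finitely generated $\kk$-algebra. By a
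theorem of Zariski \cite{Zar}, it is when $n\leq 3$.

In characteristic zero, counterexamples were found in dimension $7$ by Roberts
\cite{Rob}, in dimension $6$ by Freudenburg \cite{Fre}, and in dimension $5$ by
Daigle and Freudenburg \cite{DF1}. We call them (R7), (F6) and (DF5). All three
are triangular and homogeneous. In dimension $4$, finite generation holds for
triangular actions \cite{DF2}, and more generally for actions fixing a variable
\cite{BD}. It is open for arbitrary actions.

The situation in positive characteristic is different. Kurano \cite{Kur1}
proved that the invariants of (R7) become finitely generated, and Dufresne and
Maurischat \cite{DM} proved this for all three examples and for their standard
generalizations. Recently, Bunnett \cite{Bun} established finite generation for
all linear actions (and identified an error in the linear counterexample
proposed in \cite{Mag}). As he points out, non-linear counterexamples do exist.
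The Cox ring of $\overline M_{0,10}$ is a ring of $\Ga$-invariants by Doran and
Giansiracusa \cite{DG}, and it is not finitely generated by Castravet, Laface,
Tevelev and Ugaglia \cite{CLTU}. This ring has dimension $473$, so the action
involves $474$ variables. We know of no smaller example in the literature, and
of no proof of finite generation for all triangular, or all homogeneous,
actions in dimension $4$ in positive characteristic.

In this paper we determine, for both classes of actions, the exact range of
dimensions in which the conclusion of \cite{DM} holds. Over every field of
positive characteristic, finite fields included, it holds for $n\leq 4$ and
fails for $n\geq 5$. Thus the least dimension of a counterexample among all
$\Ga$-actions is $4$ or $5$, as in characteristic zero. We do not settle the
case of actions in dimension $4$ which are neither triangular nor homogeneous.
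We also show that the finiteness theorems of \cite{DM} are instances of a
single criterion, which applies in every dimension.

The mechanism behind our counterexample is due to Totaro \cite{Tot}. He showed
that on a surface over $\overline\FF_p$, Frobenius can prevent all multiples of
a curve of self-intersection zero from moving, when the normal bundle has order
$p$. Sannai and Tanaka \cite{ST} used his surfaces to obtain infinitely
generated symbolic Rees algebras over finite fields; see also \cite{Kur2} for
related Cox rings in positive characteristic. Our contribution is to realize
this mechanism on an explicit singular rational curve which comes from a
$\Ga$-action in five variables. The proof is elementary and does not rely on
the results of \cite{Tot}.

Section~\ref{sec:setup} fixes the terminology, introduces the example and
states the main theorem. Section~\ref{sec:main} contains its proof, except for
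two facts about a valuation attached to the example. These are established in
Section~\ref{sec:dim5}. The general criterion, and its application to (DF5),
(F6) and (R7), is the subject of Section~\ref{sec:general}.

\section{Setup of the Example}\label{sec:setup}

As in \cite{DM}, we describe a $\Ga$-action on a $\kk$-algebra $B$ by its
coaction $\theta:B\to B[U]$, also called a \emph{locally finite iterative
higher derivation} (lfihd). An element $c\in\kk$ acts by
$b\mapsto\theta(b)|_{U=c}$, and the ring of invariants is
$B^\theta=\{b\in B\mid\theta(b)=b\}$. Invariants commute with flat base change,
and finite generation is unaffected by extending the ground field. In all
proofs we therefore assume that $\kk$ is algebraically closed.

We use the following standard facts. If $B$ is a domain, then $B^\theta$ is
\emph{factorially closed}: the factors in $B$ of a nonzero invariant are
invariant. In particular, if $B$ is a UFD, then so is $B^\theta$, and its prime
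elements remain prime in $B$. If $\theta$ is non-trivial, then $B$ has
transcendence degree one over $B^\theta$. We also use the Artin--Tate lemma: if
a finitely generated $\kk$-algebra is integral over a subalgebra, then this
subalgebra is finitely generated.

An lfihd on $\kk[x_1,\dots,x_n]$ is \emph{triangular} if
$\theta(x_i)-x_i\in\kk[x_1,\dots,x_{i-1}][U]$ for all $i$. It is
\emph{homogeneous} if it preserves degrees for some assignment of positive
integer degrees to the $x_i$ and of an integer degree to $U$. In the second
case the invariants form a graded subalgebra.

Now let $\kk$ have characteristic $p>0$, and put
$$r=p^2,\qquad M=12r+1,\qquad \ell=M+2r,\qquad N=2\ell.$$
The binary form
$$E=(\xi^2+\xi\eta+\eta^2)^r\,\frac{\xi^M-\eta^M}{\xi-\eta}$$
is symmetric of degree $\ell-1$. Hence $E=\varepsilon(\xi+\eta,\xi\eta)$ for a
polynomial $\varepsilon$ in two variables with coefficients in $\FF_p$.

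\medskip
\noindent{\bf The example} (E5):\\
$B_5:=\kk[x,y,s,t,v]$, with $f:=xs(y-xs)+x^Nt$ and
\begin{align*}
\theta(x)&=x,& \theta(y)&=y,\\
\theta(s)&=s+x^{N-1}U,& \theta(t)&=t+(2xs-y)U+x^NU^2,\\
\theta(v)&=v-\varepsilon(y,f)\,U.&&
\end{align*}

One checks directly that $\theta$ fixes $f$ and
$g:=xs\,\varepsilon(y,f)+x^Nv$. Since $B_5[1/x]=\kk[x^{\pm1},y,f,g][s]$, the
map $\theta$ is a translation in $s$ after inverting $x$. So it is an lfihd,
visibly triangular, and
$$B_5^\theta=\kk[x^{\pm1},y,f,g]\cap B_5.$$
Define two gradings on $B_5$ by
$$\begin{array}{c|ccccc}
 &x&y&s&t&v\\ \hline
w_1&0&1&1&2&\ell\\
w_2&1&0&-1&-N&-N
\end{array}$$
The elements $y,f,g$ have $w_1$-degrees $1,2,\ell$ and $w_2$-degree $0$. For
the grading $Nw_1+w_2$, all variables have positive degree, and $\theta$ is
homogeneous with $U$ of degree $0$.

Let $S=\kk[y,f,g]=\bigoplus_d S_d$, graded by $w_1$, and let $\nu$ be the
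$x$-adic valuation of $B_5$. Separating bihomogeneous components gives
\begin{equation}\label{eq:decomp}
B_5^\theta=\bigoplus_{d\geq0,\ m\in\ZZ}x^{-m}S_{d,m},\qquad
S_{d,m}:=\{G\in S_d\mid \nu(G)\geq m\}.
\end{equation}
A special role is played by
$$F:=g^2-y\,\varepsilon(y,f)\,g+f\,\varepsilon(y,f)^2\in S_N.$$

Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $\kk$ be any field of positive characteristic.
\begin{enumerate}
\item If $n\leq4$, then every triangular lfihd and every homogeneous lfihd on
$\kk[x_1,\dots,x_n]$ has a finitely generated ring of invariants.
\item The ring of invariants of {\rm(E5)} is not finitely generated. For every
$n\geq5$, there is thus an lfihd on $\kk[x_1,\dots,x_n]$, triangular,
homogeneous and defined over the prime field, whose ring of invariants is not
finitely generated.
\end{enumerate}
\end{thm}

\section{Main Results}\label{sec:main}

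We begin with the results needed for part (1) of Theorem~\ref{thm:main}. They
hold in every characteristic. The first one takes care of homogeneous actions.

\begin{prop}\label{prop:graded}
Let $B=\kk[x_1,\dots,x_n]$ be graded, with $x_i$ of degree $d_i>0$. Every
graded, factorially closed subalgebra $A\subseteq B$ of transcendence degree
$3$ is finitely generated.
\end{prop}

\begin{proof}
The ring $A$ is a UFD generated by homogeneous prime elements. Choose two such
elements $a_1,a_2$ which are not associated. They are coprime in $B$. The
substitution $x_i\mapsto z_i^{d_i}$ is a finite map, so it turns $a_1,a_2$ into
forms whose common zeros in $\PP^{n-1}$ have codimension at least $2$.
Restricting to a line which avoids these zeros, we get a graded homomorphism
$\alpha:B\to\kk[\sigma,\tau]$ such that $\alpha(a_1)$ and $\alpha(a_2)$ vanish
simultaneously only at the origin. Then $\kk[\sigma,\tau]$ is finite over
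$\kk[\alpha(a_1),\alpha(a_2)]$. Hence $\alpha(A)$ is finitely generated, of
transcendence degree $2$.

The kernel of $\alpha|_A$ is therefore a nonzero graded prime ideal, and it
contains a homogeneous prime element $c$. Dividing a domain of finite
transcendence degree by a nonzero prime ideal lowers the transcendence degree.
So $A/cA$ has transcendence degree at most $2$, and the surjection
$A/cA\to\alpha(A)$ is an isomorphism. By induction on the degree, $A$ is
generated by $c$ and homogeneous lifts of homogeneous generators of
$\alpha(A)$.
\end{proof}

For triangular actions we need a lemma on valued fields. Let $L$ be a complete
non-archimedean field. By a \emph{seminorm} on $L[T]$ we mean a multiplicative
ultrametric seminorm which extends the absolute value of $L$. Every seminorm
extends to $\overline L[T]$, where $\overline L$ is an algebraic closure with
its unique absolute value.

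\begin{lem}\label{lem:seminorm}
Let $\Phi\in L[T]$ be a power of a monic irreducible polynomial, and let
$\gamma\in\overline L$ be a root. Let $\|\cdot\|$ and $\|\cdot\|'$ be seminorms
such that $|a(\gamma)|\leq\|a\|$ for all $a\in L[T]$, and
$\|\Phi\|'\leq\|\Phi\|$. Then $\|a\|'\leq\|a\|$ for all $a\in L[T]$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ and $a$ are monic and irreducible. Extend both
seminorms to $\overline L[T]$. Let $c_1,\dots,c_e$ be the roots of $a$, with
multiplicity, and put $\delta(a)=\min_j\|T-c_j\|$. If the minimum is attained
at $c_1$, then
$$\|a\|=\prod_j\max\bigl(\delta(a),|c_1-c_j|\bigr).$$
The $L$-automorphisms of $\overline L$ are isometries and permute the roots
transitively. So $\|a\|$ is a strictly increasing function of $\delta(a)$, and
this function does not depend on the seminorm. Define $\delta'$ in the same way
from $\|\cdot\|'$. We know that $\delta'(\Phi)\leq\delta(\Phi)$, and we must
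show that $\delta'(a)\leq\delta(a)$.

Let $d$ be the least distance between a root of $a$ and a root of $\Phi$. By
transitivity, each root of either polynomial is at distance $d$ from some root
of the other. Evaluation at $\gamma$ is a seminorm, so $|a(\gamma)|\leq\|a\|$
gives $d\leq\delta(a)$. The ultrametric inequality now yields
$\delta(\Phi)\leq\max(\delta(a),d)=\delta(a)$, and then
$\delta'(a)\leq\max(\delta'(\Phi),d)\leq\delta(a)$.
\end{proof}

\begin{prop}\label{prop:dedekind}
Let $C$ be a Dedekind domain, finitely generated over $\kk$, with fraction
field $K$. If $a_1,a_2\in K[y_1,\dots,y_n]$ are algebraically independent over
$K$, then
$$A=K[a_1,a_2]\cap C[y_1,\dots,y_n]$$
is a finitely generated $\kk$-algebra.
\end{prop}

\begin{proof}
Write $\mathbf y=(y_1,\dots,y_n)$. After scaling, $a_1,a_2\in C[\mathbf y]$. By
generic freeness of $C[\mathbf y]$ over $C[a_1,a_2]$, they remain algebraically
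independent modulo all but finitely many maximal ideals $\mm$ of $C$. For these
$\mm$ we have $A_\mm=C_\mm[a_1,a_2]$. It therefore suffices to show that each
$A_\mm$ is finitely generated over $C_\mm$. Indeed, adjoining finitely many
elements of $A$ to $C[a_1,a_2]$ then gives a subalgebra with the same
localizations as $A$.

Let $O=C_\mm$, with uniformizer $\pi$, and let $\|\cdot\|$ be the Gauss norm of
$K(\mathbf y)$. Thus $A_\mm=\{a\in K[a_1,a_2]\mid\|a\|\leq1\}$. Subtracting
constant terms and scaling again, we may assume that $a_1,a_2\in O[\mathbf y]$
and that the reduction $\bar a_1$ modulo $\pi$ is not constant. Then
$\|\cdot\|$ restricts to the Gauss norm on $K(a_1)$. Let $L$ be the completion
of $K(a_1)$. Substituting $T=a_2$, in the completion of $K(\mathbf y)$, defines
a seminorm $\|\cdot\|$ on $L[T]$.

This seminorm vanishes only at $0$. Otherwise $a_2$ is algebraic over $L$, and
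the residue field of $K(a_1,a_2)$ is algebraic over $\kk(\bar a_1)$. But the
residue field $\kk(\mathbf y)$ of $K(\mathbf y)$ has transcendence degree at
most $n-2$ over that of $K(a_1,a_2)$. This would give $n\leq 1+(n-2)$.

Restricting to a general line with coefficients in $\kk$, we get an
$O$-algebra homomorphism $\alpha:O[\mathbf y]\to O[z]$ such that $P=\alpha(a_1)$
has non-constant reduction $\bar P$, say of degree $d$. Put $Q=\alpha(a_2)$.
Let $\Lambda$ and $\Lambda'$ be the $\pi$-adic completions of $O[a_1]$ and
$O[z]$. Via $a_1\mapsto P$, the ring $\Lambda'$ is a free $\Lambda$-module with
basis $1,z,\dots,z^{d-1}$, since this is so modulo $\pi$. Let
$\Phi\in\Lambda[T]$ be the characteristic polynomial of $Q$.

The map $a_1\mapsto P$ embeds $L$ isometrically in the completion of $K(z)$ for
the Gauss norm. There $1,z,\dots,z^{d-1}$ are linearly independent over $L$,
because their residues are linearly independent over $\kk(\bar P)$. Hence
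$\Lambda'\otimes_\Lambda L$ is a subfield of this completion, and $\Phi$ is a
power of the minimal polynomial of $Q$ over $L$. Moreover, $\alpha$ does not
increase Gauss norms. Thus $|a(Q)|\leq\|a\|$ for $a\in K[a_1][T]$, hence for
$a\in K(a_1)[T]$, and by continuity for all $a\in L[T]$.

Since $\|\Phi\|>0$, we can choose a monic $\Psi\in O[a_1][T]$ of degree $d$
such that all coefficients of $\Psi-\Phi$ have absolute value less than
$\|\Phi\|$. Then $\|\Psi\|=\|\Phi\|=|\pi|^\mu$ for some integer $\mu\geq0$, and
$$h:=\pi^{-\mu}\Psi(a_2)\in A_\mm.$$
The ring $K[a_1,a_2]$ is finite over $K[a_1,h]$, so $O[a_1,h]$ is a polynomial
ring. Let $\|\cdot\|'$ be any extension of its Gauss norm to $K(a_1,a_2)$. As
before, it defines a seminorm on $L[T]$. We have $\|\Psi\|'=|\pi|^\mu\leq1$.
As $\Psi$ is monic, this implies $\|a_2\|'\leq1$, and therefore
$\|\Phi\|'\leq\|\Phi\|$. By Lemma~\ref{lem:seminorm}, $\|a\|'\leq1$ for all
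$a\in A_\mm$.

Every $a\in A_\mm$ is thus integral over the discrete valuation ring
$O[a_1,h]_{(\pi)}$, as well as over $K[a_1,h]$. So its minimal polynomial has
coefficients in their intersection $O[a_1,h]$. By the finiteness of integral
closure, $A_\mm$ is a finite $O[a_1,h]$-module.
\end{proof}

To apply this, we use two classical results, both valid in all characteristics.
By Miyanishi \cite{Miy}, every $\Ga$-action on a polynomial ring in two
variables over an algebraically closed field fixes one member of some
coordinate system. By Abhyankar, Eakin and Heinzer \cite{AEH}, if $D$ is a UFD,
then a factorially closed $D$-subalgebra of $D[y_1,\dots,y_n]$ of transcendence
degree one over $D$ is a polynomial ring over $D$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Adjoining invariant variables does not affect finite generation. So let
$B=\kk[x_1,\dots,x_4]$, and let $\theta$ be non-trivial. If $\theta$ is
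homogeneous, Proposition~\ref{prop:graded} applies. Assume that $\theta$ is
triangular.

Suppose first that $\theta(x_1)\neq x_1$. Then $\theta(x_1)=x_1+\beta(U)$ with
$\beta\in\kk[U]$ non-constant, and $B'=B[U]/(\theta(x_1))$ is a finite free
$B$-module. For $c\in\kk$, extend the action of $c$ on $B$ to $B[U]$ by
$U\mapsto U-c$. This automorphism fixes $\theta(b)$ for every $b\in B$. Hence
it acts on $B'$, and the characteristic polynomial of $\theta(b)\in B'$ over
$B$ has coefficients in $B^\theta$. Setting $U=0$ maps $B'$ to $B/x_1B$ and
sends $\theta(b)$ to the class of $b$. So $B/x_1B$ is integral over the image
of $B^\theta$. The map $B^\theta\to B/x_1B$ is injective, as $B^\theta$ is
factorially closed and does not contain $x_1$. We conclude by the Artin--Tate
lemma.

Suppose now that $\theta(x_1)=x_1$, and let $\overline K$ be an algebraic
closure of $\kk(x_1)$. The subring $\overline K[x_2,x_3]$ is stable, so by
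\cite{Miy} it equals $\overline K[a_1,a_1']$ with $a_1$ invariant. Applying
\cite{AEH} with $D=\overline K[a_1]$ gives
$\overline K[x_2,x_3,x_4]^\theta=\overline K[a_1,a_2]$ for some $a_2$. Let $K$
be a finite extension of $\kk(x_1)$ containing the coefficients of $a_1$ and
$a_2$, and let $C$ be the integral closure of $\kk[x_1]$ in $K$. Then
$$B^\theta\otimes_{\kk[x_1]}C=C[x_2,x_3,x_4]^\theta
=K[a_1,a_2]\cap C[x_2,x_3,x_4].$$
This ring is finitely generated by Proposition~\ref{prop:dedekind}, and it is
integral over $B^\theta$. Hence $B^\theta$ is finitely generated.
\end{proof}

For the second part we use Lemma~\ref{lem:monomial} and
Theorem~\ref{thm:rigid}, which are proved in the next section. The lemma
identifies $\nu$ with a monomial valuation and shows that $\nu(F)=N$. The
theorem says that $\nu(G)<d$ for every $G\in S_d$ which is not divisible by
$F$, provided that $d>0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
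It suffices to treat (E5), since we can then adjoin invariant variables. In
\eqref{eq:decomp}, call $d-m$ the \emph{defect} of the elements of
$x^{-m}S_{d,m}$. This is a grading of $B_5^\theta$. If $G=F^jG'\in S_{d,m}$
with $F\nmid G'$, then
$$x^{-m}G=x^{\nu(G)-m}\cdot(x^{-N}F)^j\cdot x^{-\nu(G')}G'.$$
Suppose that $B_5^\theta$ is finitely generated. Then it is generated by $x$,
$x^{-N}F$, and finitely many elements $x^{-\nu(G_i)}G_i$, where $G_i$ is
homogeneous of positive degree and $F\nmid G_i$. By Theorem~\ref{thm:rigid},
all these generators except $x^{-N}F$ have positive defect. For each $e$, the
elements of defect $e$ therefore form a finite $\kk[x^{-N}F]$-module. In
particular, $\dim S_{d,d-e}$ is bounded as $d\to\infty$.

We now estimate this dimension from below, by comparing numbers of lattice
points with areas of triangles. On the one hand,
$$\dim S_d=\#\{(i,j)\in\ZZ_{\geq0}^2\mid 2i+\ell j\leq d\}\geq\frac{d^2}{2N}.$$
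On the other hand, by Lemma~\ref{lem:monomial}, for $m\geq0$ the codimension of
$S_{d,m}$ in $S_d$ is at most
$$\#\{(i,j)\in\ZZ_{\geq0}^2\mid i+Nj<m\}\leq\frac{(m+N+1)^2}{2N}.$$
For $e=N+2$ and $d\geq e$ we obtain $\dim S_{d,d-e}\geq(2d-1)/2N$, which is
unbounded. This is a contradiction.
\end{proof}

\section{The 5-dimensional Example}\label{sec:dim5}

We keep the notation of (E5). In geometric terms, $F=0$ is a rational curve in
the weighted projective plane $\PP(1,2,\ell)$. It acquires self-intersection
zero on the weighted blow-up defined by $\nu$, and we have to show that no
multiple of it moves. We follow the strategy of Totaro \cite{Tot}, with
explicit power series in place of cohomology. The first step is to find
coordinates adapted to $\nu$.

\begin{lem}\label{lem:monomial}
Give the polynomial ring $\kk[\xi,\eta,\zeta]$ the grading in which
$\xi,\eta,\zeta$ have degrees $1,1,\ell$. The formulas
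$$y=\xi+\eta,\qquad f=\xi\eta,\qquad g=\xi E+\zeta$$
embed $S$ as a graded subring, and $\nu|_S$ is the restriction of the monomial
valuation given by $\nu(\xi^i\eta^h\zeta^j)=i+Nj$. Moreover,
$$F=\zeta(\zeta+\Delta),\quad\text{where}\quad\Delta:=(\xi-\eta)E,$$
and $\nu(F)=N$.
\end{lem}

\begin{proof}
By Hensel's lemma, the equation $\xi(y-\xi)=f$ has a solution $\xi$ in
$\kk(y,s,t,v)[[x]]$ which is divisible by $x$. It satisfies
$(\xi-xs)(y-\xi-xs)=x^Nt$, so that $\xi\equiv xs+x^Nt/y$ modulo $x^{N+1}$. Put
$\eta=y-\xi$ and $\zeta=g-\xi\,\varepsilon(y,f)$. Since
$\varepsilon(y,0)=y^{\ell-1}$, we have
$$\zeta=x^Nv-(\xi-xs)\,\varepsilon(y,f)\equiv x^N(v-ty^{\ell-2})\pmod{x^{N+1}}.$$
Thus $\xi,\eta,\zeta$ have $x$-adic orders $1,0,N$, and their lowest
coefficients $s$, $y$, $v-ty^{\ell-2}$ are algebraically independent. It
follows that $\xi,\eta,\zeta$ are algebraically independent and that the
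$x$-adic order is the stated monomial valuation. Finally,
$F=(g-\xi E)(g-\eta E)=\zeta(\zeta+\Delta)$. The form $\Delta$ contains the
monomial $\eta^\ell$, so $\nu(F)=N$.
\end{proof}

Let $\res:S\to\kk[\xi,\eta]$ be the homomorphism which sets $\zeta=0$. Modulo
$F$, every $H\in S$ has the form $\alpha+\beta g$ with
$\alpha,\beta\in\kk[y,f]$. Then $h=\res(H)=\alpha+\beta\xi E$ satisfies
$h(\xi,\eta)-h(\eta,\xi)=\beta\Delta$. Consequently,
\begin{equation}\label{eq:res}
\ker(\res)=FS,\qquad\text{and}\qquad
\Delta\mid h(\xi,\eta)-h(\eta,\xi)\ \text{ for all }h\in\res(S).
\end{equation}

Put $\rho=\eta/\xi$ and
$$D(\rho):=\Delta(1,\rho)=(1-\rho^M)(1+\rho+\rho^2)^r.$$
This polynomial has degree $\ell$, and its roots are roots of unity. As the
characteristic is positive, there is a least integer $q>0$ such that $D$
divides $1-\rho^{qN}$. For any integer $j$, we have $\rho^{jN}\equiv1$ modulo
$D$ if and only if $q\mid j$. The obstruction to moving the curve is carried by
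the rational function
$$\varphi:=\frac{1-\rho^{qN}}{D^2}.$$

\begin{lem}\label{lem:obstruction}
The integer $q$ is divisible by $p$. There is no polynomial $\psi\in\kk[\rho]$
such that $\varphi-\psi$ is regular at $\rho=\infty$ and
$\omega^N\psi(\omega)=\psi(\omega^{-1})$ for all roots $\omega$ of $D$.
\end{lem}

\begin{proof}
The integer $M$ is prime to $3p$. So the roots of $1+\rho+\rho^2$ have
multiplicity $o=p^2$ in $D$ if $p\neq3$, and $o=19$ if $p=3$. All other roots
of $D$ are simple. Every root of $1-\rho^{qN}$ has as multiplicity the largest
power $Q$ of $p$ dividing $qN$. The largest power of $p$ dividing
$N=2(14p^2+1)$ is at most $2$. By the minimality of $q$, we get $Q=p^2$ if
$p\neq3$, and $Q=27$ if $p=3$. In particular, $p\mid q$.

Since $Q>2$, the function $\varphi$ vanishes at the simple roots of $D$. At a
root of $1+\rho+\rho^2$ it has a pole of order $2o-Q$, which is $r$ if $p\neq3$
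and $11$ if $p=3$. In both cases $(1+\rho+\rho^2)^r\varphi$ is a polynomial.

Suppose that $\psi$ exists, and put $\chi=\varphi-\psi$. Then
$(1+\rho+\rho^2)^r\chi$ is a polynomial of degree at most $2r$. Hence
$$(1+\rho+\rho^2)^r\bigl(\rho^{4r}\chi(\rho)-\chi(\rho^{-1})\bigr)$$
is a polynomial of degree at most $6r$. Let $\omega\neq1$ be an $M$-th root of
unity. Then $\omega^N=\omega^{4r}$ and $\varphi(\omega)=\varphi(\omega^{-1})=0$,
so this polynomial vanishes at $\omega$. There are $12r$ such $\omega$, and so
the polynomial is zero. It follows that
$\rho^{4r}\varphi(\rho)-\varphi(\rho^{-1})$ is a Laurent polynomial in $\rho$.

However, $D(\rho^{-1})=-\rho^{-\ell}D(\rho)$ gives
$$\rho^{4r}\varphi(\rho)-\varphi(\rho^{-1})
=(\rho^{4r}+\rho^{N-qN})\,\varphi(\rho).$$
Let $\omega$ be a root of $1+\rho+\rho^2$. Then $\omega^3=\omega^{qN}=1$. As
$N=4r+2M$ and $M\equiv1\pmod 3$, the first factor on the right takes the value
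$\omega^{4r}(1+\omega^2)=-\omega^{4r+1}\neq0$ at $\omega$. So the right-hand
side has a pole at $\omega$, a contradiction.
\end{proof}

We can now prove the statement used in Section~\ref{sec:main}.

\begin{thm}\label{thm:rigid}
Let $d>0$, and let $G\in S_d$ be not divisible by $F$. Then $\nu(G)<d$.
\end{thm}

\begin{proof}
By \eqref{eq:res}, $G$ contains a monomial $\xi^i\eta^{d-i}$, so
$\nu(G)\leq d$. Suppose that equality holds. Replacing $G$ by a scalar multiple
of $G^N$, we may assume that $d=nN$ and $\res(G)=\xi^{nN}$. By \eqref{eq:res},
$q$ divides $n$.

\smallskip
\emph{Step 1: power series.} Put $\zeta_1=\zeta/\xi^\ell$. For $H\in S_e$,
write $H^*=H/\xi^e\in\kk[\rho,\zeta_1]$. The element
$z:=F^*=\zeta_1(\zeta_1+D)$ is a uniformizer of $\kk(\rho)[[\zeta_1]]$, so we
can regard $H^*$ as an element of $\kk(\rho)[[z]]$. Its constant term is
$\res(H)(1,\rho)$. By \eqref{eq:res}, $z^j$ divides $H^*$ if and only if $F^j$
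divides $H$.

Let $\cR\subset\kk(\rho)[[z]]$ be the subring of series whose coefficients are
all regular at $\rho=\infty$. The element $z_1=D\zeta_1$ satisfies
$z=z_1+D^{-2}z_1^2$. Hence $z_1=z-D^{-2}z^2+\cdots$ lies in $z\cR$, and so does
$\rho^\ell\zeta_1$. A monomial $\xi^i\eta^h\zeta^j$ of $G$ satisfies
$i+h+\ell j=nN\leq i+2\ell j$, that is, $h\leq\ell j$. Its contribution
$\rho^h\zeta_1^j$ to $G^*$ thus lies in $z^j\cR$. We conclude that
$$G^*\in1+z\cR,\qquad\text{and so}\qquad z^n/G^*\in\cR.$$

\smallskip
\emph{Step 2: a comparison function.} The forms
$\beta=(\xi^{qN}-\eta^{qN})/\Delta$ and $\alpha=\xi^{qN}-\beta\xi E$ are
symmetric in $\xi$ and $\eta$. Therefore
$$G_0:=\alpha+\beta g=\xi^{qN}+\beta\zeta$$
belongs to $S_{qN}$, and $G_0^*=1+\varphi z_1=1+\varphi z+O(z^2)$. Put
$w=z^q/G_0^*$. For a positive integer $i=p^ei'$ with $p\nmid i'$, define
$\lambda(i)=qi+p^e$. Then
$$w^i=z^{qi}-i'\varphi^{p^e}z^{\lambda(i)}+O(z^{\lambda(i)+1}).$$
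Since $p\mid q$, the largest power of $p$ dividing $\lambda(i)$ is $p^e$. Hence
\emph{the function $\lambda$ is injective}.

For a nonzero polynomial $P=\sum_{i\geq1}c_iT^i\in\kk[T]$, let $\lambda(P)$ be
the least $\lambda(i)$ with $c_i\neq0$. It is attained at a single index
$i=p^ei'$, and so
\begin{equation}\label{eq:level}
P(w)=P(z^q)-c_ii'\varphi^{p^e}z^{\lambda(P)}+O(z^{\lambda(P)+1}),
\qquad c_ii'\neq0.
\end{equation}

\smallskip
\emph{Step 3: leading coefficients.} For such a polynomial $P$, of degree $m$,
put $\Omega_P=z^n/G^*-P(w)$. We claim that if $z^j$ divides $\Omega_P$, then
the coefficient $\psi$ of $z^j$ in $\Omega_P$ satisfies
\begin{equation}\label{eq:glue}
\psi\in\kk[\rho],\qquad
\rho^{jN}\psi(\rho)\equiv\psi(\rho^{-1})\pmod{D\,\kk[\rho^{\pm1}]}.
\end{equation}
Indeed, $\Omega_P=H^*/\bigl(G^*(G_0^*)^m\bigr)$, where
$$H=F^nG_0^m-G\sum_ic_iF^{qi}G_0^{m-i}\in S_{(n+qm)N}.$$
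By Step 1, $F^j$ divides $H$. As $G^*$ and $G_0^*$ have constant term $1$, we
get $\psi=h(1,\rho)$, where $h=\res(H/F^j)$ is zero or a form of degree
$(n+qm-j)N$. By \eqref{eq:res},
$$\psi(\rho)\equiv h(\rho,1)=\rho^{(n+qm-j)N}\psi(\rho^{-1})\pmod D.$$
Since $q$ divides $n+qm$, this proves \eqref{eq:glue}.

\smallskip
\emph{Step 4: successive approximation.} Start with $P=T^{n/q}$. The order $j$
of $\Omega_P$ in $z$ is then greater than $q\deg P$. Suppose that
$j<\lambda(P)$. By Step 1 and \eqref{eq:level}, the coefficient $\psi\neq0$ of
$z^j$ is regular at infinity. By \eqref{eq:glue}, it is a constant, and
$q\mid j$. We replace $P$ by $P+\psi T^{j/q}$. This increases the order of
$\Omega_P$, keeps it greater than $q\deg P$, and does not increase
$\lambda(P)$. After finitely many steps, we reach a polynomial $P$ such that
$z^{\lambda(P)}$ divides $\Omega_P$.

Write $\lambda(P)=qi+p^e$ and $\kappa=c_ii'$ as in \eqref{eq:level}, and let
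$\psi$ be the coefficient of $z^{\lambda(P)}$ in $\Omega_P$. It is a polynomial
by \eqref{eq:glue}, and $\psi-\kappa\varphi^{p^e}$ is regular at infinity by
Step 1 and \eqref{eq:level}. As $\kk$ is perfect, it follows that
$\psi=\kappa\psi_0^{p^e}$, where $\psi_0$ is the polynomial part of $\varphi$
plus a constant. For every root $\omega$ of $D$, \eqref{eq:glue} now gives
$$\bigl(\omega^N\psi_0(\omega)\bigr)^{p^e}=\psi_0(\omega^{-1})^{p^e}.$$
Taking $p^e$-th roots, we obtain a contradiction to
Lemma~\ref{lem:obstruction}.
\end{proof}

\section{Generalized Form of the Finiteness Theorem}\label{sec:general}

Each of (DF5), (F6) and (R7) has the form $B=R[v]$ with $\theta(v)=v+aU$, where
$R^\theta$ is finitely generated and $a\in R^\theta$. This shape alone does not
imply finite generation in positive characteristic, because (E5) has it too,
with $R^\theta=\kk[x,y,f/x]$. In this section we give an additional condition
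which does.

The passage from a monic invariant to finite generation is taken from
\cite{DM}. To produce the monic invariant, we kill a cohomology class by an
additive polynomial, a device familiar from the work of Hochster and Huneke
\cite{HH}. Recall that $c$ is \emph{integral} over an ideal $J$ if it satisfies
an equation $c^m+j_1c^{m-1}+\dots+j_m=0$ with $j_i\in J^i$.

\begin{thm}\label{thm:criterion}
Let $\kk$ have characteristic $p>0$. Let $R$ be a finitely generated normal
$\kk$-domain with an lfihd $\theta$ such that $A=R^\theta$ is finitely
generated. Let $a\in A$, and extend $\theta$ to $B=R[v]$ by $\theta(v)=v+aU$.
Suppose that there are $s_1,\dots,s_l\in R$ and nonzero $h_1,\dots,h_l\in A$
with $\theta(s_i)=s_i+h_iU$, such that the ideal $I=(h_1,\dots,h_l)$ of $A$ has
the following properties:
\begin{enumerate}
\item $I$ is not contained in a prime ideal of $R$ of height one;
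\item the invariants $a(h_js_i-h_is_j)$ are integral over $I^2$.
\end{enumerate}
Then $B^\theta$ contains an element
$v^{p^e}+a_1v^{p^{e-1}}+\dots+a_ev-c$ with $a_i\in A$ and $c\in R$, and
$B^\theta$ is finitely generated.
\end{thm}

\begin{proof}
The ring $A$ is normal, being the intersection of $R$ with a subfield. Let
$W\to\Spec A$ be the normalized blow-up of $I$. It is covered by the affine
charts $W_i$ on which $h_i$ generates $I\cO_W$, and
$\cO(W_i)\subseteq A[1/h_i]$. Put $\sigma_i=as_i/h_i$, so that
$\theta(\sigma_i)=\sigma_i+aU$. On $W_i\cap W_j$, the ideal $I^2\cO_W$ is
generated by $h_ih_j$. By (2) and normality,
$$\sigma_i-\sigma_j=\frac{a(h_js_i-h_is_j)}{h_ih_j}\in\cO(W_i\cap W_j).$$

The \v Cech cocycles $(\sigma_i-\sigma_j)^{p^e}$, for $e\geq0$, define classes
in $H^1(W,\cO_W)$. This is a finite $A$-module, since $W$ is projective over
$A$. So one of these classes is an $A$-linear combination of the preceding
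ones. In other words, there are an additive polynomial
$P=T^{p^e}+a_1T^{p^{e-1}}+\dots+a_eT$ over $A$ and elements $g_i\in\cO(W_i)$
such that $P(\sigma_i)-P(\sigma_j)=g_i-g_j$. The element $c=P(\sigma_i)-g_i$ is
independent of $i$, so it lies in $\bigcap_iR[1/h_i]$. This ring is $R$, by (1)
and normality. As $\theta(c)=c+P(aU)$, the element $P(v)-c$ is invariant.

It remains to see that any invariant $\Pi$ which is monic in $v$ forces finite
generation. By the uniqueness of division with remainder in $R[U][v]$, the
quotient and remainder of an invariant on division by $\Pi$ are invariant. So
$B^\theta$ is generated as an $A[\Pi]$-module by the invariants of $v$-degree
less than $\deg_v\Pi$. These form a finite $A$-module: filter them by
$v$-degree, and note that taking leading coefficients embeds each graded piece
in the Noetherian ring $A$.
\end{proof}

We apply the criterion to two families of actions.

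\begin{cor}\label{cor:families}
In every positive characteristic, the following lfihd have finitely generated
rings of invariants.
\begin{enumerate}
\item The lfihd on $\kk[x_1,\dots,x_n,y_1,\dots,y_l,v]$ given by
$$\theta(x_i)=x_i,\qquad\theta(y_j)=y_j+h_jU,\qquad\theta(v)=v+aU,$$
where $l\geq2$, the $h_j\in\kk[x_1,\dots,x_n]$ are a regular sequence of forms
of positive degree, and $a\in\kk[x_1,\dots,x_n]$ is integral over
$(h_1,\dots,h_l)^2$.
\item The lfihd on $\kk[x,y,s,t,u,v]$ which fixes $x$ and $y$ and is given by
\begin{align*}
\theta(s)&=s+XU,&\theta(t)&=t+2YsU+XYU^2,\\
\theta(v)&=v+aU,&\theta(u)&=u+3YtU+3Y^2sU^2+XY^2U^3,
\end{align*}
where $X=x^\alpha$, $Y=y^\beta$ and $a=x^\gamma y^\delta$, with $\alpha\geq1$,
$\beta\geq0$, $3\gamma\geq2\alpha$ and $3\delta\geq2\beta$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases, let $R$ be the polynomial ring in the variables other than $v$.

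(1) The action on $\kk[h_1,\dots,h_l,y_1,\dots,y_l]$ is the restriction of a
linear action of $\mathrm{SL}_2$. Such actions have finitely generated
$\Ga$-invariants in every characteristic (see \cite{Gro}, or \cite{Bun}). As
$\kk[x_1,\dots,x_n]$ is free over $\kk[h_1,\dots,h_l]$, base change shows that
$R^\theta$ is finitely generated. Theorem~\ref{thm:criterion} applies with
$s_j=y_j$.

(2) Evaluating $\theta(t)$ and $\theta(u)$ at $U=-s/X$ shows that
$R^\theta[1/x]=\kk[x^{\pm1},y,f_1,f_2]$, where
$$f_1=Xt-Ys^2,\qquad f_2=X^2u-3XYst+2Y^2s^3.$$
Hence a subalgebra $A'\subseteq R^\theta$ containing $x,y,f_1,f_2$ equals
$R^\theta$ as soon as $xR\cap A'=xA'$.

If $p=2$, this holds for $A'=\kk[x,y,f_1,f_2/X]$, because $y$, $Ys^2$ and $Yst$
are algebraically independent. Moreover, $v^2-(a^2/XY)\,t$ is a monic
invariant. The last paragraph of the proof of Theorem~\ref{thm:criterion} then
gives the result.

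Let $p$ be odd. We have $f_2^2+4Yf_1^3=X^2f_3$, where
$$f_3=X^2u^2+2XYt(2t^2-3su)+Y^2s^2(4su-3t^2).$$
Modulo $x$, the elements $y,f_1,f_2,f_3$ generate an algebra of transcendence
degree $3$. Their relations modulo $x$ are thus generated by the irreducible
relation $f_2^2+4Yf_1^3\equiv0$. Since $X^2f_3\in x\,\kk[x,f_3]$, we get
$R^\theta=\kk[x,y,f_1,f_2,f_3]$.

A short computation gives $\theta(Xu-Yst)=Xu-Yst+2Yf_1U$. We may therefore take
$$s_1=Xs,\quad h_1=X^2,\qquad s_2=\tfrac12f_1^2(Xu-Yst),\quad h_2=Yf_1^3.$$
The elements $h_1$ and $h_2$ are coprime in $R$, and
$h_2s_1-h_1s_2=-\frac12Xf_1^2f_2$. Now $f_2^2\in I$, and $X^4Y^4$ divides
$a^6$. So $(aXf_1^2f_2)^6$ is a multiple of
$(X^2)^5(Yf_1^3)^4(f_2^2)^3\in I^{12}$. Thus $aXf_1^2f_2$ is integral over
$I^2$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}
\item Corollary~\ref{cor:families} contains the finiteness theorems of
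\cite{DM}, which concern the examples (R7-m), (F6-m) and (DF5-m) for $m\geq2$.
For (R7-m), take $h_j=x_j^{m+1}$ and $a=(x_1x_2x_3)^m$ in (1), and note that
$a^{m+1}\in(h_1,h_2,h_3)^{3m}$ with $3m\geq2(m+1)$. For (F6-m), take
$\alpha=\beta=m+1$ and $\gamma=\delta=m$ in (2). For (DF5-m), take
$\alpha=m+1$, $\gamma=m$ and $\beta=\delta=0$, and discard the variable $y$.
Unlike the construction in \cite{DM}, our argument does not bound the degree of
the monic invariant.

\item The proof of Theorem~\ref{thm:main}\,(1) also applies to any action on
$\kk[x_1,\dots,x_4]$ which fixes $x_1$ and whose invariants over
$\overline{\kk(x_1)}$ form a polynomial ring. In characteristic zero the last
condition always holds, and one recovers the theorem of Bhatwadekar and Daigle
\cite{BD} for the base ring $\kk[x_1]$. In positive characteristic it is not
known whether it always holds (cf.\ \cite{Sai}). Example (E5) is an action on a
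polynomial ring in three variables over $\kk[x,y]$, so finite generation fails
over a base of dimension two, as it does in characteristic zero \cite{BD}.

\item By Zariski's theorem and Theorem~\ref{thm:main}\,(2), the only dimension
in which finite generation for all $\Ga$-actions on affine space remains
undecided in positive characteristic is $4$. By Theorem~\ref{thm:main}\,(1), a
counterexample in that dimension could be neither triangular nor homogeneous in
any system of coordinates.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AEH} S.~S. Abhyankar, P.~Eakin and W.~Heinzer, \emph{On the uniqueness
of the coefficient ring in a polynomial ring}, J. Algebra 23 (1972), 310--342.

\bibitem{BD} S.~M. Bhatwadekar and D.~Daigle, \emph{On finite generation of
kernels of locally nilpotent $R$-derivations of $R[X,Y,Z]$}, J. Algebra 322
(2009), 2915--2926.

\bibitem{Bun} D.~Bunnett, \emph{Weitzenb\"ock's theorem in arbitrary
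characteristic}, arXiv:2611.34749.

\bibitem{CLTU} A.-M. Castravet, A.~Laface, J.~Tevelev and L.~Ugaglia,
\emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine
Angew. Math. 800 (2023), 1--44.

\bibitem{DF1} D.~Daigle and G.~Freudenburg, \emph{A counterexample to Hilbert's
fourteenth problem in dimension 5}, J. Algebra 221 (1999), 528--535.

\bibitem{DF2} D.~Daigle and G.~Freudenburg, \emph{Triangular derivations of
$k[X_1,X_2,X_3,X_4]$}, J. Algebra 241 (2001), 328--339.

\bibitem{DG} B.~Doran and N.~Giansiracusa, \emph{Projective linear
configurations via non-reductive actions}, preprint, 2014.

\bibitem{DM} E.~Dufresne and A.~Maurischat, \emph{On the finite generation of
additive group invariants in positive characteristic}, J. Algebra 324 (2010),
1952--1963.

\bibitem{Fre} G.~Freudenburg, \emph{A counterexample to Hilbert's fourteenth
problem in dimension six}, Transform. Groups 5 (2000), 61--71.

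\bibitem{Gro} F.~D. Grosshans, \emph{Algebraic homogeneous spaces and invariant
theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem{HH} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and
big Cohen--Macaulay algebras}, Ann. of Math. 135 (1992), 53--89.

\bibitem{Kur1} K.~Kurano, \emph{Positive characteristic finite generation of
symbolic Rees algebras and Roberts' counterexamples to the fourteenth problem
of Hilbert}, Tokyo J. Math. 16 (1993), 473--496.

\bibitem{Kur2} K.~Kurano, \emph{Infinitely generated symbolic Rees rings of
positive characteristic}, arXiv:2508.04127.

\bibitem{Mag} S.~Maguire, \emph{Invariant rings of $\Ga$-representations are
not always finitely generated in positive characteristic}, arXiv:2509.15431.

\bibitem{Miy} M.~Miyanishi, \emph{$G_a$-action of the affine plane}, Nagoya
Math. J. 41 (1971), 97--100.

\bibitem{Rob} P.~Roberts, \emph{An infinitely generated symbolic blow-up in a
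power series ring and a new counterexample to Hilbert's fourteenth problem},
J. Algebra 132 (1990), 461--473.

\bibitem{Sai} P.~M.~S. Sai Krishna, \emph{A note on $\Ga$-actions in positive
characteristic}, arXiv:2312.12555.

\bibitem{ST} A.~Sannai and H.~Tanaka, \emph{Infinitely generated symbolic Rees
algebras over finite fields}, arXiv:1703.09121.

\bibitem{Tot} B.~Totaro, \emph{Moving codimension-one subvarieties over finite
fields}, Amer. J. Math. 131 (2009), 1815--1833.

\bibitem{Zar} O.~Zariski, \emph{Interpr\'etations alg\'ebrico-g\'eom\'etriques
du quatorzi\`eme probl\`eme de Hilbert}, Bull. Sci. Math. 78 (1954), 155--168.

\end{thebibliography}

\end{document}
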